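\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of the Seifert gluing theorem]{A short proof of the Seifert gluing theorem for Turaev-Viro invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry, Kalfagianni and Marasinghe showed that attaching a Seifert fibered space with at least two boundary tori to a 3-manifold changes its Turaev-Viro invariants by at most polynomial factors, at odd levels prime to the multiplicities of the exceptional fibers. We give a short proof that treats all such spaces at once and uses only basic properties of the $\mathrm{SO}_3$-TQFT. It determines the singular values of the gluing operator exactly, and it replaces the polynomial factor in the lower bound by a constant.
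\end{abstract}

\maketitle

\section{Introduction}

The state sum of Turaev and Viro \cite{TV} attaches a real number $TV_r(M):=TV_r(M;e^{2\pi i/r})$ to a compact oriented 3-manifold $M$ and an odd integer $r\geq 3$. When $\partial M$ is a union of tori, this number is the squared norm of the vector of $M$ in the $\mathrm{SO}_3$-TQFT of Blanchet, Habegger, Masbaum and Vogel \cite{BHMV}. We use no other description of it. Throughout, 3-manifolds are compact and oriented, and $r\geq 3$ is odd.

Our purpose is to give a short proof of the following theorem of Detcherry, Kalfagianni and Marasinghe \cite[Theorems 1.1 and 4.1]{DKM}.

\begin{thm}\label{main}
Suppose that $M$ has toroidal boundary and that $S$ is a Seifert fibered space with two or more boundary tori. Form $M'$ by identifying one torus of $\partial S$ with one torus of $\partial M$. Then there are $C,K>0$ with
$$\frac{r^{-K}}{C}\,TV_r(M)\leq TV_r(M')\leq Cr^K\,TV_r(M).$$
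The second inequality holds for every odd $r$. The first holds for every odd $r$ that has no divisor in the finite set $I$ of primes dividing the multiplicity of some exceptional fiber of $S$.
\end{thm}

The proof gives more. If the multiplicities are $p_1,\dots,p_n$, the factor on the left can be taken to be $(p_1\cdots p_n)^{-2}$, independently of $r$ (Theorem \ref{glue}). To our knowledge this is new even for general cable spaces.

The interest of Theorem \ref{main} comes from the volume conjecture of Chen and Yang \cite{CY}, in the form given to it by Detcherry and Kalfagianni \cite{DK}. Here $\mathrm{Vol}(M)$ is the total volume of the hyperbolic pieces of $M$.

\begin{conjecture}\label{conj}
If $\partial M$ is empty or toroidal, then
$$LTV(M):=\limsup_{r\to\infty,\ r\ \mathrm{odd}}\frac{2\pi}{r}\log|TV_r(M)|$$
equals $\mathrm{Vol}(M)$.
\end{conjecture}

Bounds like those of Theorem \ref{main} were obtained for invertible cable spaces in \cite{DK}, for cable spaces of multiplicity two by Detcherry \cite{De}, and for all cable spaces by Kumar and Melby \cite{KM}. The proof in \cite{DKM} cuts $S$ along tori into pieces of four kinds, each with its own argument. Cable spaces are covered by \cite{KM}, where a matrix coming from Morton's cabling formula \cite{Mo} is inverted and estimated. Handles of the base are covered by an eigenvalue computation in \cite{BHMV}, cross-caps by genus one mutation and a square root argument, and additional boundary tori by \cite{DK}. The upper bound is a further result of \cite{DK}.

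We use none of these results, and we distinguish no cases. The proof has two steps. First we fill $\partial S$ so that the fibers bound disks. Every arc in the base then gives a sphere meeting the cores of the filling in two points. Cutting along these spheres shows that the vector of $S$ is diagonal, and expresses its entries through those of fibered solid tori. Second, when $r$ is prime to $p$, the substitution \eqref{uk} below turns the meridian of a solid torus of multiplicity $p$ into that of a solid torus of multiplicity one. Up to phases, an exceptional fiber therefore differs from a regular one by a permutation of the colors. Both inequalities can then be read off. No matrix is inverted and no Gauss sum is evaluated.

The tools are not new. Cutting along twice-marked spheres goes back to Witten \cite{Wi}. Lemma \ref{curve} is the formula of Frohman and Gelca \cite{FG} (see also \cite{GU}), and we include its proof. The diagonal form of the vector of a Seifert fibered space underlies the formulas of Hansen \cite{Ha} for closed manifolds, and appears for manifolds with boundary in the recent work of Angelinos \cite{An}. The numbers in Lemma \ref{solid} are invariants of lens spaces with a colored core. Such invariants have been computed by other means in \cite{Gi1,BBL}, following Jeffrey \cite{Je}, and a related permutation of colors occurs in work of Gilmer \cite{Gi2}. What we add is the short argument for Lemma \ref{solid}, the resulting proof of Theorem \ref{main}, and the sharper bound.

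\section{The $\mathrm{SO}_3$-TQFT and Turaev-Viro invariants}

\subsection{Preliminaries}
Let $RT_r$ be the TQFT of \cite{BHMV} with Kauffman variable $A=e^{\pi i/r}$, normalized by $RT_r(S^2\times S^1)=1$. Its set of colors is $J=\{1,3,\dots,r-2\}$, where a framed curve of color $j$ carries the Jones-Wenzl idempotent on $j-1$ strands. Modulo $r$, the set $J$ contains one element of each pair $\pm j\neq 0$. Put
$$t=-A,\qquad s_j=\frac{2}{\sqrt r}\left|\sin\frac{2\pi j}{r}\right|\quad (j\in\Z/r).$$
Then $t^r=1$ and $t^2=e^{2\pi i/r}$. Since $\sum_{j\in\Z/r}\sin^2(2\pi j/r)=r/2$ and $\sin(\pi/r)\geq 2/r$, we have
\begin{equation}\label{sj}
\sum_{j\in J}s_j^2=1,\qquad r^{-3/2}\leq s_j\leq 1\quad(j\in J).
\end{equation}

A \emph{phase} is a complex number of modulus one. The anomaly of the TQFT and changes of framing of colored links contribute only phases. We need the following standard properties \cite[Section 1]{BHMV}.

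\begin{enumerate}[(a)]
\item A closed oriented surface $\Sigma$, possibly with colored marked points, has a finite-dimensional space $RT_r(\Sigma)$ with a Hermitian form. Disjoint unions give tensor products, and reversing the orientation gives the dual space. A 3-manifold $Y$ containing a colored framed tangle $L$ has a vector $RT_r(Y,L)\in RT_r(\partial Y)$, which is a number if $Y$ is closed. Up to phases, gluing corresponds to contraction, and $\langle RT_r(Y_1,L_1),RT_r(Y_2,L_2)\rangle$ is the invariant of $(Y_1\cup -Y_2,L_1\cup L_2)$.
\item The invariant of $S^3$ with an unknot of color $j$ has modulus $s_j$.
\item The space of a sphere with two marked points, of colors $j,k\in J$, has dimension one if $j=k$ and is zero otherwise.
\end{enumerate}

Let $H$ be a solid torus with boundary $T$ and framed core $z$. The space $RT_r(T)$ is a quotient of the Kauffman bracket skein module of $H$. Define polynomials in $z$ by $c_0=0$, $c_1=1$ and $zc_j=c_{j+1}+c_{j-1}$, so that for $j\in J$ the element $c_j$ is the core with color $j$.

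\begin{thm}[{\cite[Corollary 4.10 and Remark 4.12]{BHMV}}]\label{basis}
In $RT_r(T)$ we have $c_{r-j}=c_j$ for $1\leq j\leq r-1$, and $(c_j)_{j\in J}$ is an orthonormal basis.
\end{thm}

Set $e_j=(-1)^{j-1}c_j$ for $0\leq j\leq r-1$, and read the index modulo $r$. Then $e_{-j}=-e_j$, and $e_j=c_j$ for $j\in J$. We call $(e_j)_{j\in J}$ the \emph{basis of $H$}. Its vector $e_1$ is $RT_r(H)$.

For a simple closed curve $\gamma\subset T$, let $Z(\gamma)$ be \emph{minus} the operator on $RT_r(T)$ given by $T\times[0,1]$ with one copy of $\gamma$ inside, framed by the surface. This operator does not depend on $H$. Name the essential curves by primitive classes $\pm(p,q)$, where $(1,0)$ is the longitude given by the framing of $z$ and $(0,1)$ is the meridian of $H$. The recursion for $c_j$, and the rule for removing a loop around a Jones-Wenzl idempotent \cite[Chapter 14]{Li}, say that
\begin{equation}\label{lm}
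Z(1,0)\,e_j=e_{j+1}+e_{j-1},\qquad Z(0,1)\,e_j=(t^{2j}+t^{-2j})\,e_j.
\end{equation}

\begin{thm}[{\cite{Ro,BP}; see \cite[Theorem 3.1]{DKY}}]\label{norm}
If $M$ has toroidal boundary, then $TV_r(M)=\|RT_r(M)\|^2$.
\end{thm}

This is the normalization of $TV_r$ used in \cite{DKM}. The original state sum differs from it by a power of $2$ independent of $r$ \cite[Theorem 2.9]{DKY}, which would affect only the constants.

\subsection{Cutting along spheres}
The next lemma is a familiar consequence of (a)--(c).

\begin{lem}\label{sphere}
Let $L$ be a colored link in a closed 3-manifold $Y$, and let $\Sigma\subset Y$ be a sphere meeting $L$ transversely in two points, of colors $j$ and $k$. If $j\neq k$, then $RT_r(Y,L)=0$. If $j=k$, then
$$|RT_r(Y,L)|=s_j^{-1}\,|RT_r(Y',L')|,$$
where $(Y',L')$ is obtained by cutting along $\Sigma$ and capping each side with a ball containing an unknotted arc of color $j$.
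\end{lem}

\begin{proof}
For $j\neq k$ the space of $\Sigma$ is zero. For $j=k$, the pair $(Y',L')$ arises by replacing a collar of $\Sigma$ with two balls. The collar and the pair of balls define vectors in the same one-dimensional space. Closing them up with two further such balls gives, respectively, one and two copies of $S^3$ with an unknot of color $j$. By (b), the second vector is the first times a scalar of modulus $s_j$.
\end{proof}

\section{TQFT vectors of Seifert fibered spaces}\label{sec:seifert}

Let $S$ be a Seifert fibered space with $b\geq 1$ boundary tori. Let $B$ be the surface underlying its base, orientable or not. Mark $n\geq 1$ interior points of $B$, including all the cone points, and let $p_1,\dots,p_n\geq 1$ be the multiplicities of the fibers over them. As $S$ is orientable, $\partial S=S^1\times\partial B$. So $\partial S$ bounds the solid tori $D^2\times\partial B$, whose meridians are fibers. On each boundary torus we use the basis of the corresponding solid torus.

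\begin{thm}\label{diag}
For every odd $r$,
$$RT_r(S)=\sum_{j\in J}\lambda_j\,e_j^{\otimes b}\qquad\text{with}\qquad|\lambda_j|\leq s_j^{\,\chi(B)-n}.$$
If $r$ is coprime to $p_1\cdots p_n$, and $j/p_i$ denotes division in $\Z/r$, then
\begin{equation}\label{exact}
|\lambda_j|=s_j^{\,\chi(B)}\prod_{i=1}^n\frac{s_{j/p_i}}{s_j}\ \geq\ \frac{s_j^{\,\chi(B)}}{p_1\cdots p_n}.
\end{equation}
\end{thm}

Two lemmas about a single torus $T=\partial H$ prepare the proof.

\begin{lem}[{\cite{FG}}]\label{curve}
For a suitable orientation of the meridian of $H$, every primitive class $(p,q)$ satisfies
$$Z(p,q)\,e_j=t^{pq+2qj}\,e_{j+p}+t^{pq-2qj}\,e_{j-p}.$$
\end{lem}

\begin{proof}
The right side is odd and $r$-periodic in $j$, so it defines an operator $D(p,q)=D(-p,-q)$. By \eqref{lm}, $Z$ and $D$ agree on $(1,0)$ and $(0,1)$.

Suppose that $\alpha=(p,q)$ and $\beta=(p',q')$ satisfy $\varepsilon:=qp'-pq'=\pm1$. These curves cross once, and the Kauffman relation at the crossing reads
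\begin{equation}\label{skein}
Z(\alpha)Z(\beta)=t^{\varepsilon}Z(\alpha+\beta)+t^{-\varepsilon}Z(\alpha-\beta).
\end{equation}
Here we orient the meridian so that the exponent is $\varepsilon$ rather than $-\varepsilon$. The operators $D$ also satisfy \eqref{skein}: expand $D(\alpha)D(\beta)e_j$ into four terms and use
$$pq+p'q'\pm2qp'=(p\pm p')(q\pm q')\pm\varepsilon.$$
Since $t^2\neq t^{-2}$, the relations \eqref{skein} for $(\alpha,\beta)$ and for $(\beta,\alpha)$ can be solved for $Z(\alpha+\beta)$ and $Z(\alpha-\beta)$. So if $Z$ and $D$ agree on $\alpha$ and $\beta$, they agree on $\alpha\pm\beta$. By the Euclidean algorithm they agree on every primitive class.
\end{proof}

\begin{lem}\label{solid}
Let $W$ be another solid torus bounded by $T$, whose meridian $\mu$ has intersection number $p$ with the meridian of $H$. If $p$ is coprime to $r$, then $|\langle RT_r(W),e_j\rangle|=s_{j/p}$ for all $j$.
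\end{lem}

\begin{proof}
Write $\mu=(p,q)$ and put
\begin{equation}\label{uk}
u_k=t^{pqk^2}e_{pk}\qquad(k\in\Z/r).
\end{equation}
Then $u_{-k}=-u_k$, and $(u_k)_{k\in J}$ is orthonormal because $p$ is invertible modulo $r$. Lemma \ref{curve} gives
$$Z(\mu)\,u_k=t^{pq(k+1)^2}e_{p(k+1)}+t^{pq(k-1)^2}e_{p(k-1)}=u_{k+1}+u_{k-1}.$$
Hence
$$w=\frac1{\sqrt r}\sum_{k\in\Z/r}\sin\Big(\frac{2\pi k}{r}\Big)u_k=\frac2{\sqrt r}\sum_{k\in J}\sin\Big(\frac{2\pi k}{r}\Big)u_k$$
satisfies $Z(\mu)w=2\cos(2\pi/r)\,w$. It is a unit vector by \eqref{sj}.

Now apply \eqref{lm} to $W$. In the basis of $W$, the operator $Z(\mu)$ is diagonal with the distinct eigenvalues $2\cos(2\pi j/r)$, $j\in J$, and the unit vector $RT_r(W)$ corresponds to $j=1$. So $RT_r(W)$ equals $w$ up to a phase, and $|\langle RT_r(W),e_{pk}\rangle|=|\langle w,u_k\rangle|=s_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
Let $\widehat S=S\cup(D^2\times\partial B)$, and let $L=\{0\}\times\partial B$ be the link of cores. Up to a phase, the coefficient of $e_{j_1}\otimes\dots\otimes e_{j_b}$ in $RT_r(S)$ is $RT_r(\widehat S,L)$, with $L$ colored by $j_1,\dots,j_b$.

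Take a properly embedded arc $a\subset B$ that misses the marked points. The annulus over $a$ and the two disks $D^2\times\partial a$ form a sphere $\Sigma_a\subset\widehat S$ that meets $L$ in two points. Any two components of $\partial B$ are joined by such an arc. By Lemma \ref{sphere} the coefficient vanishes unless $j_1=\dots=j_b$, so $RT_r(S)$ has the stated form.

Now give all of $L$ the color $j$. Let $S'$ be $S$ cut along the annulus over $a$. The boundary of its base consists of $\partial B$, cut at $\partial a$, and two copies $a_\pm$ of $a$. Thus $\widehat{S'}$ is $\widehat S$ cut along $\Sigma_a$ and capped with the balls $D^2\times a_\pm$, in which the link continues along the unknotted arcs $\{0\}\times a_\pm$. This is the operation of Lemma \ref{sphere}. So each cut of the base along an arc contributes a factor $s_j^{-1}$.

It takes $1-\chi(B)$ cuts to turn $B$ into a disk, and $n-1$ more to obtain $n$ disks with one marked point each. Over the $i$-th disk lies a solid torus $W_i$, whose meridian meets a regular fiber $p_i$ times. Therefore
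$$|\lambda_j|=s_j^{\,\chi(B)-n}\prod_{i=1}^n|\langle RT_r(W_i),e_j\rangle|,$$
where on $\partial W_i$ we again use the basis of a solid torus whose meridian is a fiber. Each factor of the product is at most $1$, being the pairing of two unit vectors. If $r$ is coprime to $p_i$, the $i$-th factor is $s_{j/p_i}$ by Lemma \ref{solid}. Finally, $|\sin px|\leq p\,|\sin x|$ gives $s_j\leq p_i\,s_{j/p_i}$.
\end{proof}

\section{The gluing theorem}

The following statement implies Theorem \ref{main}, with $C=(p_1\cdots p_n)^2$ and $K=3(n-\chi(B))$.

\begin{thm}\label{glue}
Let $S$ be as in Section \ref{sec:seifert}, with $b\geq 2$. Let $M$ have toroidal boundary, and let $M'$ be obtained by identifying a torus $T\subset\partial S$ with a torus of $\partial M$ by any orientation-reversing homeomorphism. Then
$$\frac{TV_r(M)}{(p_1\cdots p_n)^2}\ \leq\ TV_r(M')\ \leq\ r^{3(n-\chi(B))}\,TV_r(M).$$
The second inequality holds for every odd $r$, and the first for every odd $r$ coprime to $p_1\cdots p_n$.
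\end{thm}

\begin{proof}
Let $(e_j^*)_{j\in J}$ be dual to our basis of $RT_r(T)$, and write
$$RT_r(M)=\sum_{j\in J}e_j^*\otimes w_j,\qquad w_j\in RT_r(\partial M\setminus T).$$
By Theorem \ref{diag}, up to a phase,
$$RT_r(M')=\sum_{j\in J}\lambda_j\,e_j^{\otimes(b-1)}\otimes w_j.$$
Because $b\geq2$, the terms of this sum are orthogonal. Theorem \ref{norm} now gives
$$TV_r(M)=\sum_{j\in J}\|w_j\|^2,\qquad TV_r(M')=\sum_{j\in J}|\lambda_j|^2\,\|w_j\|^2.$$
We have $\chi(B)\leq0$, again because $b\geq 2$. By Theorem \ref{diag} and \eqref{sj}, $|\lambda_j|^2\leq r^{3(n-\chi(B))}$ for every odd $r$, and $|\lambda_j|\geq(p_1\cdots p_n)^{-1}$ when $r$ is coprime to $p_1\cdots p_n$.
\end{proof}

\begin{remark}
The $|\lambda_j|$ are the singular values of $S$ viewed as a cobordism from $T$ to $\partial S\setminus T$. For the product of a circle with a two-holed torus, \eqref{exact} gives $r/(4\sin^2(2\pi j/r))$. These are the eigenvalues used in \cite[Lemma 3.3]{DKM}. For a cable space of multiplicity $p$ it gives $s_{j/p}/s_j$. So the inverse operator, shown in \cite[Theorem 1.7]{KM} to have polynomially bounded norm, has norm at most $p$. Taking $j\equiv\pm p$ shows that this norm tends to $p$ as $r\to\infty$ through odd levels coprime to $p$. At the other levels the operator is singular \cite[Theorem 1.7]{KM}.
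\end{remark}

\section{Applications to the volume conjecture}

We close by recovering two consequences drawn in \cite{DKM}.

\begin{cor}
In the setting of Theorem \ref{glue}, suppose that the upper limit defining $LTV(M)$ is a limit. Then $LTV(M')=LTV(M)$.
\end{cor}

\begin{proof}
The second inequality of Theorem \ref{glue} gives $LTV(M')\leq LTV(M)$. The first, applied along the infinitely many odd $r$ coprime to $p_1\cdots p_n$, gives the reverse inequality.
\end{proof}

\begin{cor}
Conjecture \ref{conj} holds for every Seifert fibered space $S$ with non-empty boundary.
\end{cor}

\begin{proof}
By Theorems \ref{norm} and \ref{diag}, $TV_r(S)=\sum_{j\in J}|\lambda_j|^2$, which is at most $r^{1+3(n-\chi(B))}$. Since $\chi(B)\leq 1$, we have $s_j^{\,\chi(B)}\geq s_j$. So for $r$ coprime to $p_1\cdots p_n$, formulas \eqref{exact} and \eqref{sj} give $TV_r(S)\geq(p_1\cdots p_n)^{-2}$. Hence $LTV(S)=0=\mathrm{Vol}(S)$.
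\end{proof}

\begin{thebibliography}{99}

\bibitem{An} N. Angelinos, \emph{A TQFT perspective on satellite constructions and toral decompositions}, arXiv:2607.11108.

\bibitem{BBL} A. Beliakova, I. B\"uhler and T. Le, \emph{A unified quantum $SO(3)$ invariant for rational homology 3-spheres}, Invent. Math. 185 (2011), 121--174.

\bibitem{BP} R. Benedetti and C. Petronio, \emph{On Roberts' proof of the Turaev-Walker theorem}, J. Knot Theory Ramifications 5 (1996), 427--439.

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995), 883--927.

\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018), 419--460.

\bibitem{De} R. Detcherry, \emph{Growth of Turaev-Viro invariants and cabling}, J. Knot Theory Ramifications 28 (2019).

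\bibitem{DK} R. Detcherry and E. Kalfagianni, \emph{Gromov norm and Turaev-Viro invariants of 3-manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1363--1391.

\bibitem{DKM} R. Detcherry, E. Kalfagianni and S. Marasinghe, \emph{Seifert cobordisms and the Chen-Yang volume conjecture}, arXiv:2505.01546.

\bibitem{DKY} R. Detcherry, E. Kalfagianni and T. Yang, \emph{Turaev-Viro invariants, colored Jones polynomials, and volume}, Quantum Topol. 9 (2018), 775--813.

\bibitem{FG} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000), 4877--4888.

\bibitem{GU} R. Gelca and A. Uribe, \emph{The Weyl quantization and the quantum group quantization of the moduli space of flat $SU(2)$-connections on the torus are the same}, Comm. Math. Phys. 233 (2003), 493--512.

\bibitem{Gi1} P. M. Gilmer, \emph{Skein theory and Witten-Reshetikhin-Turaev invariants of links in lens spaces}, Comm. Math. Phys. 202 (1999), 411--419.

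\bibitem{Gi2} P. M. Gilmer, \emph{Congruence and quantum invariants of 3-manifolds}, arXiv:math/0612282.

\bibitem{Ha} S. K. Hansen, \emph{Reshetikhin-Turaev invariants of Seifert 3-manifolds and a rational surgery formula}, Algebr. Geom. Topol. 1 (2001), 627--686.

\bibitem{Je} L. C. Jeffrey, \emph{Chern-Simons-Witten invariants of lens spaces and torus bundles, and the semiclassical approximation}, Comm. Math. Phys. 147 (1992), 563--604.

\bibitem{KM} S. Kumar and J. M. Melby, \emph{Turaev-Viro invariants and cabling operations}, arXiv:2205.01828.

\bibitem{Li} W. B. R. Lickorish, \emph{An Introduction to Knot Theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{Mo} H. R. Morton, \emph{The coloured Jones function and Alexander polynomial for torus knots}, Math. Proc. Cambridge Philos. Soc. 117 (1995), 129--135.

\bibitem{Ro} J. Roberts, \emph{Skein theory and Turaev-Viro invariants}, Topology 34 (1995), 771--787.

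\bibitem{TV} V. G. Turaev and O. Y. Viro, \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology 31 (1992), 865--902.

\bibitem{Wi} E. Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989), 351--399.

\end{thebibliography}

\end{document}
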